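# Heavy Cyclotron Masses and Free Spins in the Low Carrier Density Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak ferromagnetism and large de Haas–van Alphen masses reported for La-doped CaB₆ have been ascribed to Coulomb interactions in a dilute three-dimensional electron gas. We prove what these interactions do as $r_s\to\infty$, assuming neither a Fermi liquid nor a Wigner crystal. The dependence of the ground-state energy on magnetic field, spin polarization and particle statistics becomes negligible compared with the Fermi energy. Quantum oscillations therefore either disappear or acquire a divergent cyclotron mass. The spins become free at any fixed fraction of the Fermi temperature, so no finite ordered moment survives on that scale. Both results follow from a bound on the number of soft vibrational modes of an arbitrary arrangement of point charges.

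---

Substituting La into the divalent hexaborides produces metals with very few carriers, and these were proposed as a realization of the low density electron gas. Young *et al.* [1] found a moment of $0.07\mu_B$ per carrier in Ca$_{1-x}$La$_x$B$_6$ and a Curie temperature near 600 K. Hall *et al.* [2] then observed de Haas–van Alphen (dHvA) orbits with masses near $4.5m_e$, which they took as evidence for a strongly interacting Fermi surface. Their free-electron estimate gave $r_s=28.4$ and a Fermi temperature $T_F=720$ K.

The picture of the material has since changed. The host is a semiconductor [3], and much of the moment has been traced to Fe and Ni contamination [4]. What the Coulomb interaction alone does to the mass and the ordering temperature of a dilute gas is a separate question.

That question goes back to Bloch and Wigner [5]. The Hartree–Fock fluid is ferromagnetic at low density and has been analyzed rigorously [6]. Recent Monte Carlo calculations instead find an unpolarized fluid up to freezing at $r_s\approx113$ [7], and very small exchange energies in the crystal [8]. These studies rely on trial states or on a chosen lattice, and crystallization has not been proved. The elementary estimate that avoids such assumptions fixes the energy per electron only to order $r_s^{-3/2}$, which exceeds the Fermi energy $E_F\propto r_s^{-2}$.

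In this paper we obtain bounds below the Fermi energy for the full many-body problem. Consider $N$ electrons of density $n$ and mass $m$ in a periodic cube with a uniform neutralizing background. Let $E_F=k_BT_F$ refer to the unpolarized ideal gas. We study three quantities:

- $E(B,S)$ is the lowest energy with total spin component $S$ in a uniform orbital field $B$ of quantized flux. The Zeeman term is omitted.
- $E_0$ is the zero-field ground-state energy with no exchange symmetry imposed, which is also that of bosons.
- $P$ is the thermal spin polarization in a Zeeman field $B$. The orbital coupling is omitted.

Put $\eta=(\ln r_s)^{-1/15}$. There are absolute constants $C$ and $r_0$ such that, for $r_s\ge r_0$ and all $N$ above a threshold depending only on $r_s$,

$$0\le \frac{E(B,S)-E_0}{NE_F}\le C\left[1+\Big(\frac{\hbar\omega_c}{E_F}\Big)^2\right]\eta^{1/2},\tag{1}$$

$$\left|P-\tanh\frac{\mu_BB}{k_BT}\right|\le C\Big(1+\frac{T_F}{T}\Big)\eta .\tag{2}$$

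Here $\omega_c$ is the bare cyclotron frequency, and $B$, $S$ and $T>0$ are arbitrary.

The proof assigns to each electron an anchor point that barely moves when the electrons move. The anchor takes the place of a lattice site. Its construction is a form of backflow [9], and its use is related to Leggett's bound on superflow in solids [10].

We measure lengths in $n^{-1/3}$ and energies in $e^2n^{1/3}$, and set $k_B=1$. The cube then has volume $L^3=N$, and

$$H=\frac\gamma2\sum_j\big(-i\nabla_j+A(x_j)\big)^2+U,\qquad U=\sum_{i<j}v(x_i-x_j).\tag{3}$$

In these units $\gamma=0.62/r_s$, $E_F=4.79\gamma$ and $\hbar\omega_c=\gamma|b|$, where $b=\operatorname{curl}A$. The periodic Coulomb potential $v$ has zero mean. For $|x|<L/2$ it equals $1/|x|+v_{\rm reg}$, with $\Delta v_{\rm reg}=4\pi/L^3$. We write $\nabla^2$ for the Hessian, $r_{ij}$ for distances on the torus, and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Constants $C$ may change from line to line.

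We begin with a classical configuration $X$ and its excess energy $\mathcal E=U(X)-\min U$. By Newton's theorem, the average of $v$ over a sphere of radius $R\le1$ about $x$ is

$$v(x)-\Big(\frac1{|x|}-\frac1R\Big)_++\frac{2\pi R^2}{3L^3}.\tag{4}$$

Take every electron that has a neighbor within $1/8$, and move it independently to a random point at distance $1/2$. This is the averaging argument of Lieb and Thoma [11]. Each move costs at most $\pi/6$, and each close pair gains at least $1/r_{ij}-2$. There are at most two moves per close pair, and the mean energy cannot fall below $\min U$. Hence

$$\sum_{i<j,\ r_{ij}<1/8}\frac1{r_{ij}}\le2\mathcal E.\tag{5}$$

Let $\delta\le1/16$ be a small absolute constant, to be fixed after Eq. (17). Let $d_i$ be the distance from electron $i$ to its nearest neighbor, and call the electron *crowded* if $d_i<\delta$. By Eq. (5), at most $C\mathcal E$ electrons are crowded. Let $\chi_i$ vanish for $d_i\le\delta/2$, equal one for $d_i\ge\delta$, and be linear in between. Electrons with $\chi_i>0$ are separated by $\delta/2$, so sums over them can be compared with integrals.

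Choose a smooth radial probability density $w$ supported in $|x|<\delta/8$. Put $\Gamma=\nabla^2(v*w*w)$ and $\Gamma_{ij}=\Gamma(x_i-x_j)$. Then $\Gamma=\nabla^2v$ for $|x|\ge\delta/4$, and

$$|\Gamma|\le C(1+|x|)^{-3},\qquad|\nabla\Gamma|\le C(1+|x|)^{-4}.$$

Convolution with $\nabla^2v$ is bounded on $L^2$ and $L^4$, uniformly in $L$, by the Calderón–Zygmund theorem [12]. For a set $I$ of electrons and coefficients $c_j$, write $\nu_I=\sum_{i\in I}w(\cdot-x_i)$ and $\nu=\sum_jc_jw(\cdot-x_j)$. Jensen's and Hölder's inequalities give

$$\sum_{i\in I}\Big|\sum_j\Gamma_{ij}c_j\Big|^2\le\int\nu_I|\nabla^2v*\nu|^2\le C\min\big\{\|\nu_I\|_\infty\|\nu\|_2^2,\ \|\nu_I\|_2\|\nu\|_4^2\big\}.\tag{6}$$

In particular, the matrix $\Gamma_{ij}$ has bounded norm on a separated set. Also $\|\nu_I\|_2^2\le C(|I|+\mathcal E)$ by Eq. (5). For $D_i=\sum_{j\ne i}\chi_j\Gamma_{ij}$ and $D_i'=\sum_{j\ne i}(1-\chi_j)\Gamma_{ij}$ we therefore have

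$$\sum_{\chi_i>0}|D_i|^2\le CN,\qquad\sum_{\chi_i>0}|D_i'|^2\le C\mathcal E,\qquad\sum_{i\in I}|D_i|^2\le C|I|+C\sqrt{N(|I|+\mathcal E)}.\tag{7}$$

The gradients $F_i=\nabla_iU$ are also controlled by $\mathcal E$. Displace each electron with $\chi_i>0$ by $R_i\omega_i$, where $R_i=c\min(1,|F_i|)$ and $c\le\delta/8$. The unit vectors $\omega_i$ are independent, with density $1-\omega_i\cdot\hat F_i$ relative to the uniform measure. This average replaces a harmonic function $f$ by exactly $f-(R_i/3)\hat F_i\cdot\nabla f$.

The mean change of $U$ is thus $-\sum R_i|F_i|/3$, plus a background term and a dipole–dipole term. Both are at most $C\sum R_i^2$, the latter by Eq. (6). Taking $c$ small gives

$$\sum_{\chi_i>0}\min(1,|F_i|)^2\le C\mathcal E.\tag{8}$$

We now come to the central estimate. Define the real symmetric dynamical matrix $M$ by its $3\times3$ blocks,

$$M_{ii}=D_i,\qquad M_{ij}=-\chi_i\chi_j\Gamma_{ij}\quad(i\ne j).$$

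For large $t$ put

$$\kappa=t^4,\qquad\ell=t^{11},\qquad\varepsilon=e^{-3\kappa\ell},\qquad G=(M-i\varepsilon)^{-1}.$$

We claim that, for $L\ge10\ell$ and every configuration,

$$\|\varepsilon G\|_{\rm HS}^2\le C(N/t+\mathcal E).\tag{9}$$

Thus only a small fraction of the eigenvalues of $M$ can lie within $\varepsilon$ of zero. The counting strategy is that of Bourgain and Klein for bounded Schrödinger potentials [13]. To treat point dipoles we combine it with Faddeev's Green function, in the spirit of Thomas's complex momentum argument [14].

In cylindrical coordinates $(\rho,z)$, introduce the harmonic function

$$q(x)=\int_0^\kappa J_0(k\rho)e^{-kz}\,dk,\qquad\nabla^2q(0)=\frac{\kappa^3}6\operatorname{diag}(-1,-1,2).$$

For $z>0$ the same integral over $(0,\infty)$ equals $1/|x|$. The kernel $K(x)=e^{\kappa z}\nabla^2(|x|^{-1}-q)$ satisfies

$$|K(x)|\le\frac C{|x|^3}+C\kappa^2\min\left\{\frac1\rho,\ \frac1{|z|\sqrt{1+\kappa\rho}}\right\}.\tag{10}$$

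To see this, note that the entries of $K$ are bounded combinations of the integrals $\int k^2e^{(\kappa-k)z}J_l(k\rho)\,dk$ with $l=0,1,2$. For $z>1/\kappa$ the range is $(\kappa,\infty)$. For $z\le1/\kappa$ we use the range $(0,\kappa)$ and keep the term $\nabla^2|x|^{-1}$ separately.

In either case the factor $k^2e^{(\kappa-k)z}$ is unimodal and at most $C\kappa^2$. The primitives of $J_l$ are bounded, so integration by parts gives the first entry of the minimum. The bound $|J_l(s)|\le C(1+s)^{-1/2}$ gives the second.

Now sum $|K|^2$ over the neighbors of a point, within distance $2\ell$, in a $\delta$-separated set. Use the first entry of the minimum when $|z|\le\delta/2$. Use the second in each further layer of thickness $\delta/2$. The result is

$$\sum_{j\ne i}|K(x_i-x_j)|^2\le C(\kappa^4\ln\ell+\kappa^3\ell)\le C\kappa^6/t.\tag{11}$$

Take concentric balls $\Omega$ and $\Omega'$ of radii $\ell$ and $(1+1/t)\ell$, and measure $z$ from their center. We impose three sets of linear conditions on a vector $a\in\mathbb C^{3N}$.

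First, let $a$ vanish on the electrons in $\Omega'\setminus\Omega$ and on all crowded electrons in $\Omega'$. If there are $N'$ of the latter, this takes at most $C\ell^3/t+3N'$ conditions. With $\tilde q=q+v_{\rm reg}$, each uncrowded $i\in\Omega$ then satisfies

$$(Ma)_i=[D_i+\nabla^2\tilde q(0)]a_i-\sum_{j\in\Omega,\,j\ne i}\nabla^2(|x|^{-1}-q)(x_i-x_j)\,a_j-f(x_i),\tag{12}$$

where

$$f(x)=\sum_{j\in\Omega}\nabla^2\tilde q(x-x_j)a_j+\sum_{j\notin\Omega'}\chi_j\nabla^2v(x-x_j)a_j.$$

The components of $f$ are harmonic in $\Omega'$. On the ball of radius $(1+1/2t)\ell$ they are bounded by $e^{4\kappa\ell}\|a\|$, because $|\nabla^2q|\le C\kappa^3e^{\kappa|z|}$ and the dipole kernel is square summable.

Second, let all Taylor coefficients of $f$ at the center, of degree below $p=\lceil30t^{16}\rceil$, vanish. By harmonicity this takes $3p^2\le C\ell^3/t$ conditions. The expansion in spherical harmonics then gives, on $\Omega$,

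$$|f|\le Ce^{4\kappa\ell}\|a\|\sum_{l\ge p}(2l+1)\Big(1+\frac1{2t}\Big)^{-l}.$$

Since $(1+1/2t)^{-p}\le e^{-10\kappa\ell}$, the vector $(f(x_i))$ over uncrowded $i\in\Omega$ has norm at most $e^{-5\kappa\ell}\|a\|$.

For the third set, multiply Eq. (12) by $e^{\kappa z_i}$. Its first two terms become a matrix $Q_0+Q_1$ acting on $\tilde a_j=e^{\kappa z_j}a_j$. Here $Q_0$ is block diagonal with blocks $\nabla^2q(0)$, so its singular values are at least $\kappa^3/6$. The off-diagonal blocks of $Q_1$ are $-K(x_i-x_j)$, and Eq. (11) gives

$$\|Q_1\|_{\rm HS}^2\le C\kappa^6\ell^3/t+C\Sigma_\Omega,$$

where $\Sigma_\Omega$ is the sum of $|D_i|^2$ over uncrowded $i\in\Omega$. Require $\tilde a$ to be orthogonal to the right singular vectors of $Q_1$ with singular value above $\kappa^3/12$. This takes at most $144\kappa^{-6}\|Q_1\|^2_{\rm HS}$ conditions, and it ensures $\|(Q_0+Q_1)\tilde a\|\ge\kappa^3\|\tilde a\|/12\ge\|\tilde a\|$.

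Under all three sets of conditions, the restriction of $a$ to $\Omega$ obeys

$$\|a_\Omega\|\le e^{2\kappa\ell}\big(\|Ma\|+e^{-5\kappa\ell}\|a\|\big).$$

Apply this to $a=\varepsilon Ga'$, for which $\|a\|\le\|a'\|$ and $\|Ma\|\le\varepsilon\|a'\|$. On the constrained subspace, $1_\Omega\varepsilon G$ has norm at most $2e^{-\kappa\ell}$ and rank at most $C\ell^3$. On the orthogonal complement its norm is at most one. Therefore

$$\|1_\Omega\,\varepsilon G\|_{\rm HS}^2\le C\big(\ell^3/t+N'+\kappa^{-6}\Sigma_\Omega\big).$$

Integrating over the center of $\Omega$, dividing by its volume and using Eq. (7) proves Eq. (9).

The anchors are obtained from one regularized Newton step toward mechanical equilibrium. Put

$$\Phi_i=\frac{\chi_iF_i}{\max(1,|F_i|)},\qquad u=\operatorname{Re}G\Phi .$$

These are Lipschitz functions of $X$, and Eq. (8) gives $\|\Phi\|^2\le C\mathcal E$ and $\|u\|^2\le C\varepsilon^{-2}\mathcal E$. From here on, $\nabla$ without an index acts on all $3N$ coordinates. Since $GM=1+i\varepsilon G$,

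$$\nabla(X-u)=\operatorname{Re}\big[-i\varepsilon G-G(\nabla\Phi-M)+G(\nabla M)G\Phi\big].\tag{13}$$

Consider the second term. If $d_i>\delta$ and $|F_i|<1$, row $i$ of $\nabla\Phi-M$ consists of the blocks $D_i'$ and $-(1-\chi_j)\Gamma_{ij}$. These rows contribute at most $C\mathcal E$ to the squared norm, by Eq. (7) and the count of crowded electrons.

By Eqs. (5) and (8) there are at most $C\mathcal E$ other rows. Each contributes at most $C(1+|D_i|^2)$, together with terms of the kind just estimated when $\chi_i>0$. The last bound in Eq. (7) therefore gives

$$\|\nabla\Phi-M\|_{\rm HS}^2\le C\big(\mathcal E+\sqrt{N\mathcal E}\big).$$

For the third term we use $\sum_k\|(\partial_kM)a\|^2\le C\|a\|^2$, valid for every $a$. Each $\chi_j$ depends locally on two positions, has bounded gradient, and varies only on the separated set. Each position affects a bounded number of the $\chi_j$. The contributions to the sum are then bounded as follows:

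- Derivatives of $\Gamma$ are controlled by the summability of $|x|^{-4}$.
- Derivatives of $\chi_j$, in $D_i$ or in $M_{ij}$, are controlled by the square summability of $|x|^{-3}$.
- Derivatives of the prefactor $\chi_i$ in $M_{ij}$ are controlled by Eq. (6).

Combining these estimates with $\|G\|\le1/\varepsilon$ and Eq. (9), we find

$$\|\nabla(X-u)\|_{\rm HS}^2\le CN/t+C\varepsilon^{-4}\big(\mathcal E+\sqrt{N\mathcal E}\big).\tag{14}$$

Define the anchor $y_i=x_i-\chi_i\theta(|u_i|)u_i$, where $\theta$ falls linearly from one at $\delta/32$ to zero at $\delta/16$. Anchors are permuted along with the electrons. They satisfy $|y_i-x_i|\le d_i/8$, and $y_i=x_i$ when $d_i\le\delta/2$. The cutoffs act on at most $C(\mathcal E+\|u\|^2)$ electrons, and for these $|\nabla y_i|^2\le C(1+|\nabla(x_i-u_i)|^2)$.

Choose $t$ so that $\varepsilon=\gamma^{1/30}$. Then $1/t\le C\eta$. In any state with $\langle\mathcal E\rangle\le C\gamma^{1/3}N$, Eq. (14) and $\langle\sqrt{\mathcal E}\rangle\le\sqrt{\langle\mathcal E\rangle}$ give

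$$\Big\langle\sum_i\big(|\nabla y_i|^2+|y_i-x_i|^2\big)\Big\rangle\le C\eta N.\tag{15}$$

The states we need satisfy this hypothesis. By Eq. (5), a minimizer of $U$ has no pair closer than $1/8$. Place a radial wave packet of radius $\gamma^{1/4}$ at each of its points and antisymmetrize. By Eq. (4), the zero-field energy is at most $\min U+C\sqrt\gamma N$ for each of the $2^N$ spin assignments. In particular, $\langle\mathcal E\rangle\le C\sqrt\gamma N$ in the positive ground state $\psi_0$ of energy $E_0$.

At positive temperature put $h=\mu_BB/k_BT$. The same trial states bound the free energy above by $\min U+C\sqrt\gamma N-NT\ln(2\cosh h)$. The variational principle bounds it below by $\langle U\rangle-T\ln Z_{\rm ideal}$. The one-electron partition function $Z_1$ gives

$$Z_{\rm ideal}\le Z_1^N/N!\le\big[C\cosh h\,(1+T/\gamma)^{3/2}\big]^N.$$

Hence

$$\langle\mathcal E\rangle\le CN\big[\sqrt\gamma+T\ln(2+T/\gamma)\big],\tag{16}$$

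which is at most $C\gamma^{1/3}N$ for $T\le\sqrt\gamma$.

One more estimate is needed in the state $\psi_0$. Let $g$ be a smooth real radial function supported in the unit ball, with $\int g^2=1$. By Eq. (4),

$$\sum_{j\ge2}v(x_1-x_j)\ge\sum_{j\ge2}(v*g^2)(x_1-x_j)+\frac1{r_{12}}-C.$$

For fixed $x_1$, the other electrons moving in the smeared potential have energy at least $E_0-C\gamma$. This follows by giving electron 1 the trial function $g(\cdot-x_1)$. At zero field, and with no symmetry imposed, we obtain the operator inequality

$$H-E_0\ge-\frac\gamma2\Delta_1+\frac1{r_{12}}-C_0,\tag{17}$$

where $C_0$ is independent of $\delta$. We now fix $\delta$ so that $2\delta C_0\le1$.

Let $\phi(r_{12})$ fall linearly from one at $\delta$ to zero at $2\delta$. Apply Eq. (17) and Hardy's inequality to $\phi\psi_0$:

$$\frac\gamma8\Big\langle\frac{\phi^2}{r_{12}^2}\Big\rangle\le\langle\phi\psi_0,(H-E_0)\phi\psi_0\rangle=\frac\gamma2\langle|\nabla\phi|^2\rangle\le\frac{\gamma}{\delta^2}\operatorname{Prob}(r_{12}<2\delta).$$

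Summing over pairs and using Eq. (5) yields

$$\Big\langle\sum_{d_i<\delta}d_i^{-2}\Big\rangle\le C\sqrt\gamma N.\tag{18}$$

We can now prove Eq. (1). Its lower bound is the diamagnetic inequality $\langle\Psi,H\Psi\rangle\ge\langle|\Psi|,H_{A=0}|\Psi|\rangle\ge E_0$ for normalized $\Psi$. For the upper bound put

$$\sigma=\eta^{1/4}/8,\qquad s_i=\sigma\min(d_i,\delta),\qquad g_i(Y)=s_i^{-3/2}g\Big(\frac{y_i-Y}{s_i}\Big).$$

The support of $g_i$ lies within $d_i/4$ of $x_i$, so these supports are disjoint for every $X$.

Let $\tau(x,Y)=\exp(-i\int_Y^xA\cdot dl)$, with the integral along the straight segment. Then $|(-i\nabla_x+A)\tau|=|b\times(x-Y)|/2$. Choose up or down spinors $\alpha_1,\dots,\alpha_N$ with total component $S$. For points $Y_1,\dots,Y_N$ define

$$\Theta=\frac1{\sqrt{N!}}\det\big[g_i(Y_j)\,\tau(x_i,Y_j)\,\alpha_j(i)\big]_{ij},\qquad\Psi=\psi_0\Theta .$$

This state is antisymmetric and has spin component $S$. For distinct $Y_j$ it vanishes near all coincidences of electrons, so its energy is finite. At most one term of the determinant is nonzero, and hence $\int|\Theta|^2\,dY_1\cdots dY_N=1$ for every $X$.

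The eigenvalue equation for $\psi_0$ gives

$$\langle\Psi,(H-E_0)\Psi\rangle=\frac\gamma2\int\psi_0^2\sum_k|(-i\nabla_k+A(x_k))\Theta|^2 .$$

Integrate this over the $Y_j$. Cross terms between different electrons vanish because $\int g_i\nabla g_i\,dY=0$. The variational principle leaves

$$E(B,S)-E_0\le\frac\gamma2\Big\langle\sum_i\int\Big(|\nabla g_i|^2+\frac{b^2}4|x_i-Y|^2g_i^2\Big)dY\Big\rangle.\tag{19}$$

The first integral is at most $C(|\nabla y_i|^2+|\nabla s_i|^2)/s_i^2$, and hence at most $C\sigma^{-2}(|\nabla y_i|^2+d_i^{-2}1_{d_i<\delta})$. The second is at most $Cb^2(|x_i-y_i|^2+\sigma^2)$. By Eqs. (15) and (18), the right side of Eq. (19) is at most

$$C\gamma N\big[\eta/\sigma^2+b^2(\eta+\sigma^2)\big]\le C\gamma N(1+b^2)\eta^{1/2}.$$

This proves Eq. (1).

For Eq. (2) we flip the spin of the electron anchored near a point $Y$. Let $s\le\delta$, and let $\chi_i^{s}$ be defined like $\chi_i$ with $s$ in place of $\delta$. Put

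$$\phi_i=\chi_i^{s}\,(8/s)^{3/2}g\big(8(y_i-Y)/s\big),\qquad O=\sum_i\phi_i\,|{\downarrow}\rangle\langle{\uparrow}|_i .$$

Since $|y_i-y_j|\ge3r_{ij}/4$, at most one $\phi_i$ is nonzero. Thus $w_\uparrow=\langle O^\dagger O\rangle$ and $w_\downarrow=\langle OO^\dagger\rangle$ are the expectations of $\sum\phi_i^2$ restricted to up and down spins.

Jensen's inequality in the energy eigenbasis gives the energy–entropy inequality [15],

$$T\,w_\uparrow\ln(w_\uparrow/w_\downarrow)\le\langle O^\dagger[H_Z,O]\rangle ,$$

where $H_Z$ includes the Zeeman term. The right side is at most $2hTw_\uparrow+TW$, with $W=(\gamma/2T)\langle\sum|\nabla\phi_i|^2\rangle$. The same argument applies to $O^\dagger$.

Writing $\lambda=\ln(w_\uparrow/w_\downarrow)-2h$, we have $w_\uparrow\lambda\le W$ and $-w_\downarrow\lambda\le W$. Using $1-e^{-|\lambda|}\le|\lambda|$ for either sign of $\lambda$ gives $|w_\uparrow e^{-h}-w_\downarrow e^{h}|\le e^{|h|}W$. Division by $\cosh h$ yields

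$$|w_\uparrow-w_\downarrow-(w_\uparrow+w_\downarrow)\tanh h|\le2W .$$

Integrate over $Y$, and let $N_s$ count the electrons with $d_i<s$. The result is

$$N|P-\tanh h|\le2\langle N_s\rangle+\frac{C\gamma}{Ts^2}\Big\langle N_s+\sum_i|\nabla y_i|^2\Big\rangle.\tag{20}$$

For $T\le\sqrt\gamma$, take $s=\delta$. Equations (5), (15) and (16) then give Eq. (2).

For $T>\sqrt\gamma$ it suffices to use Eq. (20) with $y_i=x_i$. The ideal-gas Gibbs state has nonpositive mean Coulomb energy, since only exchange contributes. Comparing free energies shows that $\langle U\rangle\le0$ in the interacting state too. Also $\min U\ge-CN$, because $v\ge v*w*w-C/L^3$ and $v*w*w$ is bounded and positive definite. Equation (5) now gives $\langle N_s\rangle\le CsN$. With $s=\gamma^{1/6}$, Eq. (20) gives $|P-\tanh h|\le C\gamma^{1/6}\le C\eta$, which completes the proof.

The consequences are collected in Table I. In the Lifshitz–Kosevich theory at zero temperature, the oscillatory energy per electron is proportional to $(m/m^*)E_F(B/F)^{5/2}$, where $F$ is the dHvA frequency and $m^*$ the cyclotron mass [16]. Equation (1) limits the entire variation of the energy with field. If the oscillations have the undamped Lifshitz–Kosevich form in a fixed window of $B/F$, then

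$$m^*/m\ge c\,(\ln r_s)^{1/30},$$

with $c>0$ depending on the window. Whatever their form, their amplitude vanishes relative to the ideal-gas value as $r_s\to\infty$.

Taking $N\to\infty$ and then $B\to0$ in Eq. (2) bounds the spontaneous polarization by $C(1+T_F/T)\eta$. At large $r_s$, a fixed moment $\zeta\mu_B$ per carrier can therefore exist only for $T\le2C\eta T_F/\zeta$. The fraction of $T_F$ up to which it can persist tends to zero.

These results have definite limits. We report no new measurement, and the model has one isotropic band and no disorder. The constants have not been evaluated, and the logarithmic rates are far weaker than those expected in a Wigner crystal. The bounds therefore give no numerical statement at $r_s=28.4$ and do not identify the orbits of Ref. [2]. Equation (2) makes the spontaneous moment small without showing that it is exactly zero.

The two properties attributed to the dilute gas in Ref. [2] thus behave differently in the low density limit. Coulomb interactions alone suppress quantum oscillations by an unbounded factor, as a divergent mass would. The same interactions free the spins far below the Fermi temperature, which excludes a finite ordered moment on that scale. Neither conclusion requires knowing the phase of the gas.

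**Table I.** Scales in the ideal gas and upper bounds proved here, with $\eta=(\ln r_s)^{-1/15}$.

| Quantity | Ideal gas | Coulomb gas, large $r_s$ |
|---|---|---|
| Field dependence of the energy per electron, $\hbar\omega_c\sim E_F$ | $\sim E_F$ | $C\eta^{1/2}E_F$ |
| Magnitude of the energy of full polarization, per electron | $0.35E_F$ | $C\eta^{1/2}E_F$ |
| Temperature at which the spins cease to be free | $\sim T_F$ | $C\eta T_F$ |

---

[1] D. P. Young *et al.*, Nature **397**, 412 (1999).

[2] D. Hall *et al.*, Phys. Rev. B **64**, 233105 (2001).

[3] H. J. Tromp *et al.*, Phys. Rev. Lett. **87**, 016401 (2001); J. D. Denlinger *et al.*, Phys. Rev. Lett. **89**, 157601 (2002).

[4] K. Matsubayashi *et al.*, Nature **420**, 143 (2002); M. C. Bennett *et al.*, Phys. Rev. B **69**, 132407 (2004).

[5] F. Bloch, Z. Phys. **57**, 545 (1929); E. Wigner, Phys. Rev. **46**, 1002 (1934).

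[6] D. Gontier and M. Lewin, arXiv:1812.07679.

[7] M. Holzmann and S. Moroni, arXiv:1910.06554.

[8] L. Cândido, B. Bernu and D. M. Ceperley, Phys. Rev. B **70**, 094413 (2004).

[9] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

[10] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[11] E. Thoma, arXiv:2210.05902, which also describes Lieb's ground-state argument.

[12] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chaps. VI and VII.

[13] J. Bourgain and A. Klein, Invent. Math. **194**, 41 (2013).

[14] L. D. Faddeev, Sov. Phys. Dokl. **10**, 1033 (1966); L. E. Thomas, Commun. Math. Phys. **33**, 335 (1973). For point scatterers see P. G. Grinevich and R. G. Novikov, *Faddeev eigenfunctions for multipoint potentials* (2013).

[15] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).

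[16] D. Shoenberg, *Magnetic Oscillations in Metals* (Cambridge, 1984).
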